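\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\ML}[1]{\mathsf{#1}}
\newcommand{\TL}[1]{\mathsf{#1}_t}
\newcommand{\Ch}{\mathfrak{Ch}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\D}{\Diamond}
\newcommand{\B}{\Box}
\newcommand{\bd}{\blacklozenge}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\ve}{\varnothing}
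\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\Conf}{\mathsf{Conf}}
\renewcommand{\phi}{\varphi}

\title{An optimal undecidability criterion for properties of tense logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Rice-type theorem for the lattices $\NExt\TL{Grz}$, $\NExt\TL{S4}$, $\NExt\TL{K4}$, $\NExt\TL{K}$ and $\Ext\ML{biIPC}$. Among the properties that imply Kripke completeness or decidability, we determine exactly which are decidable. In $\NExt\TL{Grz}$ and $\Ext\ML{biIPC}$, such a property is undecidable as soon as it holds for one finitely axiomatizable logic other than the least logic, classical logic and the inconsistent logic. The criterion of Chen and Takahashi required it to hold for one particular tabular logic. In each of the five lattices we also show that coincidence with a finitely axiomatizable logic is decidable iff the logic is strictly Kripke complete, and we list these logics. Finally, we prove that Kripke completeness is undecidable in $\Ext\ML{IPC}$, $\NExt\ML{Grz}$ and $\NExt\ML{S4}$, and that tabularity is undecidable in $\NExt\ML{K4}$.
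\end{abstract}

\section{Introduction}

Our subject is the decision problem for properties of tense and bi-superintuitionistic logics: given an axiom, does the logic it axiomatizes have a prescribed property? For surveys, see \cite[Chapter 17]{CZ} and \cite{WZ}.

For unimodal logics the picture is mostly negative. Kripke completeness is undecidable in $\NExt\ML K$ \cite{Th82}, and so is tabularity \cite{Ch02}. The finite model property (FMP) and decidability remain undecidable in $\NExt\ML{Grz}$ and $\Ext\ML{IPC}$ \cite{CZ93}. In $\NExt\ML K$, the finitely axiomatizable logics with a decidable coincidence problem are the union-splittings and the inconsistent logic; see Takahashi \cite{Ta}.

For tense logics, Chagrov and Shehtman \cite{CS} showed that consistency, tabularity and coincidence with a tabular logic are undecidable in $\NExt\TL{K4}$. Chen and Takahashi gave a general criterion for that lattice \cite{CT1}, and then one for $\NExt\TL{Grz}$ \cite[Theorem 4.1]{CT}. The latter says that a property implying Kripke completeness or decidability is undecidable, provided that it holds for the logic
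\[
\TL{Grz}\oplus\{\ML{bd}_2,\ML{bw}_2,\ML{bw}^\partial_5,\ML{br}_7\}.
\]
They also found infinitely many tabular logics with an undecidable coincidence problem. They left open which tabular extensions of $\TL{S4}$ have a decidable one, and whether $\NExt\TL{Grz}$ or $\Ext\ML{biIPC}$ contains a second consistent tabular logic of this kind \cite[Remark 4.10]{CT}.

We show that the particular logic above may be replaced by any finitely axiomatizable logic outside a short list of \emph{exceptional} logics, and that the list cannot be shortened (Theorem~\ref{main1}). This classifies the decidable coincidence problems for all finitely axiomatizable logics, tabular or not (Theorem~\ref{main2}), and answers both questions. The results hold in $\Ext\ML{biIPC}$ too, where Kripke completeness and decidability were not known to be undecidable. The construction also extends to $\NExt\TL{Grz}$ and $\Ext\ML{biIPC}$ the dichotomy for degrees of incompleteness that Chen \cite{Chen} proved over $\TL K$, $\TL{K4}$ and $\TL{S4}$.

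The tables in \cite{CT} record two further open problems: Kripke completeness in $\NExt\ML{S4}$, $\NExt\ML{Grz}$ and $\Ext\ML{IPC}$, and tabularity in $\NExt\ML{K4}$ (for the latter see also \cite{RWZ}). We prove that both are undecidable. Table~\ref{table} gives an overview.

Several ideas come from earlier work. Guarding all new axioms by the failure of a formula $\alpha$ is Chagrov's method, and we use good valuations in the sense of \cite{CT}. Attaching a structure far from a point that refutes $\alpha$ goes back to Blok \cite{Bl78}, and for tense logics to Kracht \cite{Kr} and Chen \cite{Chen}. We obtain incompleteness from finite and cofinite sets, as in Thomason \cite{Th72}, and we encode word problems as in Kracht and Wolter \cite{KW}. Graphs whose algebras have very few subalgebras were studied in \cite{KKMS}.

The new difficulty is that $\alpha$ is arbitrary, so nothing is known about the valuations that refute it. We show that six extra points force every such valuation to define a non-empty set of branching points. Distances from this set then define, uniformly, all the sets we need.

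\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c|l}
 & Tab. & KC & FMP & Dec. & Decidable coincidence\\ \hline
$\NExt\ML{K4}$ & $\times^*$ & $\times$ & $\times$ & $\times$ & not classified\\
$\NExt\ML{S4}$, $\NExt\ML{Grz}$, $\Ext\ML{IPC}$ & $\checkmark$ & $\times^*$ & $\times$ & $\times$ & not classified\\ \hline
$\NExt\TL{K}$, $\NExt\TL{K4}$ & $\times$ & $\times$ & $\times$ & $\times$ & exactly two logics$^*$\\
$\NExt\TL{S4}$ & $\times$ & $\times$ & $\times$ & $\times$ & exactly $\TL{S4}$ and $\NExt\TL{S5}$\,$^*$\\
$\NExt\TL{Grz}$ & $\times$ & $\times$ & $\times$ & $\times$ & exactly three logics$^*$\\
$\Ext\ML{biIPC}$ & $\times$ & $\times^*$ & $\times$ & $\times^*$ & exactly three logics$^*$
\end{tabular}
\caption{Decidable ($\checkmark$) and undecidable ($\times$) properties: tabularity, Kripke completeness, the FMP and decidability. The last column concerns finitely axiomatizable logics. Starred entries are proved here.}
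\label{table}
\end{table}

Section~\ref{s2} fixes notation and collects the results we quote. Section~\ref{s3} treats the exceptional logics. Section~\ref{s4} states and proves the main theorems. Section~\ref{s5}, which is independent of Sections~\ref{s3} and~\ref{s4}, deals with unimodal and superintuitionistic logics.

\section{Preliminaries}\label{s2}

\subsection{Tense logics}

We follow the notation of \cite{CZ,CT}. On a frame $(W,R)$, the operator $\D$ looks along $R$ and $\bd$ along $R^{-1}$. The admissible sets of a general frame are closed under the Boolean operations, $R[\cdot]$ and $R^{-1}[\cdot]$.

Two distinct points are \emph{neighbours} if they are related by $R$ in some direction. Distance, diameter and connectedness refer to this graph, and $R_\sharp^n[x]$ is the ball of radius $n$ around $x$. Every tense logic is complete for its connected general frames. Put
\[
\Delta\phi=\phi\vee\D\phi\vee\bd\phi,\qquad \phi^{[n]}=\Delta^n\phi\wedge\neg\Delta^{n-1}\phi\quad(n\ge1).
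\]
Thus $\phi^{[n]}$ holds at the points whose distance from $V(\phi)$ is exactly $n$. A \emph{t-morphism} is a map $f$ with $f[R[x]]=R[f(x)]$ and $f[R^{-1}[x]]=R^{-1}[f(x)]$ for all $x$. A t-morphism of models that respects the variables of a formula preserves its truth value.

We write $\Ch_n$ for the reflexive $n$-chain, $\Cl_n$ for the $n$-cluster and $\bullet$ for the irreflexive point. The \emph{base logics} are $\TL K$, $\TL{K4}$, $\TL{S4}$ and $\TL{Grz}$. The \emph{five lattices} are the lattices $\NExt L_0$ for the base logics $L_0$, together with $\Ext\ML{biIPC}$.

\begin{fact}\label{f:base}
\begin{enumerate}
\item The base logics have the FMP and are decidable (by filtration; for $\TL{Grz}$ see \cite{Wo}).
\item Each $L\in\NExt\TL{S4}$ satisfies exactly one of $L\subseteq\Log(\Ch_2)$ and $L\supseteq\TL{S5}$ \cite{Kr}.
\item The logic $\TL{S5}$ is decidable and is the logic of the finite clusters. Its proper consistent extensions are the logics $\Log(\Cl_n)=\TL{S5}\oplus\ML{alt}_n$ (Scroggs' theorem; see \cite{CZ}).
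\end{enumerate}
\end{fact}

Let $t$ be the G\"odel translation of bi-intuitionistic formulas. Put $\sigma L=\TL{Grz}\oplus t[L]$ and $\rho M=t^{-1}[M]$. For a poset $\mathfrak P$, let $\sigma\mathfrak P$ be the general frame on $\mathfrak P$ whose admissible sets are the Boolean combinations of upsets.

\begin{fact}\label{f:BE}
\begin{enumerate}
\item The maps $\sigma$ and $\rho$ are mutually inverse isomorphisms between $\Ext\ML{biIPC}$ and $\NExt\TL{Grz}$, and they preserve the FMP. Moreover, $\sigma\mathfrak P\vDash\sigma L$ iff $\mathfrak P\vDash L$ \cite{Wo}.
\item From a tense formula $\phi$ one can compute a bi-intuitionistic formula $\phi^\circ$ with $\TL{Grz}\oplus\phi=\TL{Grz}\oplus t(\phi^\circ)$ \cite[Lemma 4.4]{CT}.
\end{enumerate}
\end{fact}

\subsection{Decision problem of properties}

A property $P$ is \emph{decidable in} $\NExt L_0$ if $\{\phi: L_0\oplus\phi\text{ has }P\}$ is a decidable set, and likewise for the other lattices. Undecidability in $\NExt(L_0\oplus\psi)$ implies undecidability in $\NExt L_0$. \emph{Coincidence with $L$} is the property of being equal to $L$. It is of interest only when $L$ is finitely axiomatizable.

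The \emph{degree of incompleteness} of $L$ in a lattice is the number of logics in the lattice with the same Kripke frames as $L$. If the degree is $1$, then $L$ is \emph{strictly Kripke complete}.

\subsection{The word problem}

By the Novikov--Boone theorem (see \cite[Chapter 12]{Ro}), there is a finitely presented group $\Gamma$ with an undecidable word problem. Such a group is countably infinite. Adding inverses to the generators, we present $\Gamma$ as a monoid, with generators $g_1,\dots,g_k$ and a finite set $\mathcal R$ of pairs of words over $\{1,\dots,k\}$. For a word $w=i_1\cdots i_n$, let $\bar w=g_{i_1}\cdots g_{i_n}$. The set $\{w:\bar w=1\}$ is undecidable.

\section{Decidable Properties}\label{s3}

Let $\ML d=\D\top\vee\bd\top$.

\begin{definition}
The \emph{exceptional} logics of the five lattices are the following.
\begin{itemize}
\item In $\NExt L_0$ for $L_0\in\{\TL K,\TL{K4}\}$: the logics $L_0$ and $L_0\oplus\ML d$.
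\item In $\NExt\TL{S4}$: the logic $\TL{S4}$ and all extensions of $\TL{S5}$.
\item In $\NExt\TL{Grz}$: the logics $\TL{Grz}$, $\Log(\Ch_1)$ and the inconsistent logic.
\item In $\Ext\ML{biIPC}$: their images under $\rho$, namely $\ML{biIPC}$, classical logic and the inconsistent logic.
\end{itemize}
\end{definition}

Note that $\Log(\Ch_1)$ is the only consistent logic containing both $\TL{Grz}$ and $\TL{S5}$.

\begin{lemma}\label{l:d}
Let $L_0\in\{\TL K,\TL{K4}\}$.
\begin{enumerate}
\item $\phi\in L_0\oplus\ML d$ iff $\phi$ is valid in all finite connected $L_0$-frames other than $\bullet$ iff $\ML d\to\phi\in L_0$.
\item If $L\in\NExt L_0$ and $\bullet\nvDash L$, then $\ML d\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every connected frame other than $\bullet$ validates $\ML d$, and $\bullet\vDash\neg\ML d$. With the FMP of $L_0$, this gives (1). For (2), substituting constants into a member of $L$ gives a variable-free $\psi\in L$ that is false in $\bullet$. A point refuting $\ML d$ forms a component isomorphic to $\bullet$, so $\psi\to\ML d\in\TL K$.
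\end{proof}

\begin{proposition}\label{p:exc}
In each of the five lattices the following hold.
\begin{enumerate}
\item There is an algorithm that, given an axiom, decides whether the resulting logic is exceptional and, if so, identifies it.
\item Every exceptional logic is strictly Kripke complete.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $L_0\oplus\phi=L_0$ iff $\phi\in L_0$. Over $\TL K$ and $\TL{K4}$, Lemma~\ref{l:d} shows that $L_0\oplus\phi=L_0\oplus\ML d$ iff $\ML d\to\phi\in L_0$ and $\bullet\nvDash\phi$. Over $\TL{S4}$ and $\TL{Grz}$, the logic contains $\TL{S5}$ iff $\Ch_2\nvDash\phi$. In that case, over $\TL{Grz}$ we test whether $\Ch_1\vDash\phi$. Over $\TL{S4}$ we test whether $\phi\in\TL{S5}$, and if not we find the least $n$ with $\Cl_n\nvDash\phi$. For $\Ext\ML{biIPC}$ we apply $t$ first.

(2) Let $L$ be exceptional and let $L'$ have the same Kripke frames. Since $L$ is Kripke complete, $L'\subseteq L$. This settles the case where $L$ is the least logic. If $L=L_0\oplus\ML d$, then $\bullet\nvDash L'$, so $L'\supseteq L$. In the remaining cases $\Ch_2\nvDash L'$, so $L'$ (or $\sigma L'$) contains $\TL{S5}$. Then $L'$ is Kripke complete, and hence equal to $L$.
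\end{proof}

The next lemma is all that we shall use about the other logics.

\begin{lemma}\label{l:nonexc}
Let $L_0$ be a base logic and let $L\in\NExt L_0$ be non-exceptional. Then some finite connected $L_0$-frame other than $\bullet$ refutes $L$. If $L_0\supseteq\TL{S4}$, then moreover $\Ch_1$ and $\Ch_2$ validate $L$.
\end{lemma}
\begin{proof}
For $L_0\supseteq\TL{S4}$, use Fact~\ref{f:base} and the fact that $\Ch_1$ is a t-morphic image of $\Ch_2$. In the other two cases, suppose there is no such frame. Then $L\subseteq L_0\oplus\ML d$ by Lemma~\ref{l:d}(1). If $\bullet\vDash L$, then $L=L_0$ by the FMP. Otherwise $L=L_0\oplus\ML d$ by Lemma~\ref{l:d}(2).
\end{proof}

\section{Undecidable Properties in the Five Lattices}\label{s4}

\subsection{Main theorems}

We begin with the statements and their consequences. The proofs occupy the rest of the section.

\begin{theorem}[Main Theorem 1]\label{main1}
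Let $\mathcal L$ be one of the five lattices. Let $P$ be a property such that every logic in $\mathcal L$ having $P$ is Kripke complete or decidable.
\begin{enumerate}
\item If some finitely axiomatizable non-exceptional logic in $\mathcal L$ has $P$, then $P$ is undecidable in $\mathcal L$.
\item Suppose that no such logic has $P$. If $\mathcal L\neq\NExt\TL{S4}$, then $P$ is decidable in $\mathcal L$. If $\mathcal L=\NExt\TL{S4}$, then $P$ is decidable in $\mathcal L$ iff $\{n:\Log(\Cl_n)\text{ has }P\}$ is decidable.
\end{enumerate}
\end{theorem}

The logic named in \cite[Theorem 4.1]{CT} is non-exceptional, so that theorem is a special case of (1). The assumption on $P$ cannot simply be dropped, since ``$\Ch_3$ validates $L$'' is a decidable property.

\begin{corollary}
Tabularity, local tabularity, the FMP, Kripke completeness and decidability are undecidable in each of the five lattices.
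\end{corollary}
\begin{proof}
The logic of $\Ch_2$ is finitely axiomatizable, is non-exceptional and has all these properties.
\end{proof}

\begin{theorem}[Main Theorem 2]\label{main2}
For a finitely axiomatizable logic $L$ in one of the five lattices, the following are equivalent:
\begin{enumerate}
\item coincidence with $L$ is decidable;
\item $L$ is strictly Kripke complete;
\item $L$ is exceptional.
\end{enumerate}
\end{theorem}

Tabular logics are finitely axiomatizable, so we obtain the answers to the questions in \cite[Remark 4.10]{CT}.

\begin{corollary}
In $\NExt\TL{S4}$, the consistent tabular logics with a decidable coincidence problem are exactly the logics $\Log(\Cl_n)$. In $\NExt\TL{Grz}$ and in $\Ext\ML{biIPC}$, the logic of one point is the only such logic.
\end{corollary}

Both main theorems rest on the following reduction.

\begin{theorem}\label{t:red}
Let $L$ be a finitely axiomatizable non-exceptional logic in one of the five lattices. From a word $w$ one can compute an axiom for a logic $L(w)\subseteq L$ in the same lattice such that:
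\begin{enumerate}
\item $L(w)$ and $L$ have the same Kripke frames;
\item if $\bar w=1$, then $L(w)=L$;
\item if $\bar w\neq1$, then $L(w)\neq L$, and $L(w)$ is Kripke incomplete and undecidable.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item Section~\ref{s:frame} builds a general frame $\gf$ that refutes $L$ and contains copies of $\Gamma$. Every valuation refuting a member of $L$ defines these copies.
\item Section~\ref{s:sim} describes the action of $\Gamma$ by a formula $\Phi_w$.
\item Section~\ref{s:red} verifies the reduction and transfers it to $\Ext\ML{biIPC}$.
\end{enumerate}

Fix a base logic $L_0$ and a non-exceptional $L\in\NExt L_0$. Fix a frame $\mathfrak G=(G,R_G)$ given by Lemma~\ref{l:nonexc}, and a formula $\alpha\in L$ refuted in $\mathfrak G$. If $L$ is finitely axiomatizable, choose $\alpha$ so that $L=L_0\oplus\alpha$. Let $d$ be the modal depth of $\alpha$.

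\subsection{The general frame \texorpdfstring{$\gf$}{F} and good valuations}\label{s:frame}

We use the following injections $\Gamma\to\Gamma$. The map $f_*$ is the identity, and $f_i(\gamma)=g_i\gamma$ for $1\le i\le k$. The map $f_0$ is chosen so that $1,f_0(1),f_0^2(1),\dots$ lists $\Gamma$ without repetition.

Order $\{0,\dots,d\}$ as a fence: $i\sqsubseteq j$ iff $i=j$, or $|i-j|=1$ and $d-i$ is even. Note that $d$ is minimal. The \emph{core} is the frame on $G\times\{0,\dots,d\}$ in which $(x,i)R(y,j)$ iff $xR_Gy$ and $i\sqsubseteq j$. It is connected, because $\mathfrak G$ is connected and $R_G\neq\ve$. Its projection onto $\mathfrak G$ is a t-morphism.

With the exception of $e$ below, each point that we add to the core is reflexive and is declared \emph{upper} or \emph{lower}. To \emph{join} a lower point $x$ and an upper point $y$ is to put $xRy$. A \emph{pendant path} of length $n$ at $x$ consists of $n$ new points, joined consecutively starting from $x$, with alternating types.

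\begin{definition}
The general frame $\gf=(W,R,A)$ is obtained from the core as follows.
\begin{enumerate}[label=(\alph*)]
\item Add an upper point $h$, with $(x,d)Rh$ for all $x\in G$.
\item Add three pendant paths $(a_1)$, $(b_1,b_2)$ and $(c_1,c_2,c_3)$ at $h$.
\item Add two upper copies $X,X'$ of $\Gamma$ and lower copies $Y_*,Y_0,\dots,Y_k$ of $\Gamma$. These are the \emph{sorts}, also listed as $S_1,\dots,S_s$. For each $i\in\{*,0,\dots,k\}$, join $\gamma\in Y_i$ to $\gamma\in X$ and to $f_i(\gamma)\in X'$. Join every point of $Y_*$ to $h$.
\item For each sort $S_j$, add a point $o_j$ of the opposite type, joined to all points of $S_j$.
\item If $L_0\in\{\TL K,\TL{K4}\}$, add an irreflexive point $e$ with $eRh$.
\end{enumerate}
The points introduced so far, including the core, form the \emph{body}. Fix a bound $\delta$ on its diameter.
\begin{enumerate}[label=(\alph*),start=6]
\item At each $o_j$, add a pendant path of length $m_j=j(\delta+1)$, called a \emph{tail}. Its last point is $t_j$.
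\end{enumerate}
A set belongs to $A$ iff its intersection with each sort is finite or cofinite in that sort.
\end{definition}

The number $D=\delta+2m_s$ bounds the diameter of $\gf$. The core is finite and every point added in (b)--(e) lies within distance $4$ of $h$. So $\delta$ exists, and we may choose it independently of $f_0$. We put $\E\phi=\Delta^D\phi$ and $\A\phi=\neg\E\neg\phi$.

\begin{lemma}\label{l:F}
$\gf$ is a general frame for $L_0$, and $\gf\nvDash\alpha$.
\end{lemma}
\begin{proof}
Only finitely many points lie outside the sorts. Each of them is related, in a given direction, to all or none of the points of a sort. Between two sorts, $R$ is empty or is the graph of an injection with cofinite range, or the converse of such a graph. Hence $A$ is closed under $R[\cdot]$ and $R^{-1}[\cdot]$.

Lower points and $e$ have no proper predecessors, and upper points have no proper successors. Also, $G\times\{d\}$ is closed under predecessors. So $R$ is transitive if $R_G$ is. If $L_0=\TL{S4}$, then $R$ is a preorder. If $L_0=\TL{Grz}$, then it is a partial order of finite height. Thus $(W,R)\vDash L_0$.

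Pull a valuation refuting $\alpha$ at $x\in G$ back to the core, and make the variables false elsewhere. This valuation is admissible. The point $h$ has distance greater than $d$ from $(x,0)$, so the ball of radius $d$ around $(x,0)$ lies in the core. Hence $\alpha$ fails at $(x,0)$ in $\gf$.
\end{proof}

The three short paths at $h$ serve the following purpose.

\begin{lemma}\label{l:rigid}
Let $f$ be a t-morphism from $(W,R)$ onto a finite frame $\mathfrak H$ in which every point has at most two neighbours. Then $\mathfrak H$ is isomorphic to $\Ch_1$ or $\Ch_2$.
\end{lemma}
\begin{proof}
The frame $\mathfrak H$ is connected. The image of a lower point is its own only predecessor, and the image of an upper point is its own only successor. So if $f$ identifies a lower point with an upper point, then $\mathfrak H\cong\Ch_1$.

Assume that it does not. If $x$ is one of the six points added in (b), the neighbours of $f(x)$ are then exactly the images of the neighbours of $x$. In particular, each of $f(a_1)$, $f(b_2)$ and $f(c_3)$ has exactly one neighbour. Hence the graph of $\mathfrak H$ is a path $0,1,\dots,\ell$, and these three images are endpoints. We may assume that $f(a_1)=0$ and $f(h)=1$.

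The walk $a_1,h,b_1,b_2$ has length three, so $f(b_2)\in\{1,3\}$. Thus $\ell\in\{1,3\}$. Suppose $\ell=3$. The walk from $a_1$ to $c_3$ has length four, so $f(c_3)$ is even. This gives $f(c_3)=0$, then $f(c_2)=1$, and then $f(c_1)=2$. Now both neighbours of $c_1$ are sent to $1$, although $3$ is a neighbour of $2$. This is a contradiction. So $\ell=1$ and $\mathfrak H\cong\Ch_2$.
\end{proof}

Let $\bar p$ list the variables of $\alpha$. In a model, write $x\equiv_n y$ if $x$ and $y$ agree on all formulas in $\bar p$ of modal depth at most $n$. Up to equivalence there are finitely many such formulas. Let $T_n$ be a finite set of formulas representing the atoms of the Boolean algebra that they form. In every model, the $\equiv_n$-classes are the non-empty sets defined by members of $T_n$.

\begin{definition}
Let $N=D+3^D$. Let $\phi^*$ be the disjunction of all formulas
\[
\Delta\tau_1\wedge\Delta\tau_2\wedge\Delta\tau_3\wedge\Delta\tau_4
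\]
with $\tau_1,\dots,\tau_4\in T_N$ pairwise distinct. A valuation $V$ on $\gf$ is \emph{good} if $V(\phi^*)\neq\ve$.
\end{definition}

\begin{lemma}\label{l:good}
Every valuation on $\gf$ that refutes $\alpha$ at some point is good.
\end{lemma}
\begin{proof}
Suppose that $V(\phi^*)=\ve$. Then every ball of radius $1$ meets at most three $\equiv_N$-classes, and hence at most three $\equiv_n$-classes for each $n\le N$. If $y\equiv_{n+1}y'$, then $R_\sharp^1[y]$ and $R_\sharp^1[y']$ meet the same $\equiv_n$-classes. By induction on $i\le D$, it follows that each ball $R_\sharp^i[x]$ meets at most $3^i$ classes of $\equiv_{N-i}$. Taking $i=D$, we see that $\equiv_{3^D}$ has at most $3^D$ classes.

The decreasing sequence ${\equiv_0}\supseteq\dots\supseteq{\equiv_{3^D}}$ has $3^D+1$ terms. Therefore ${\equiv_n}={\equiv_{n+1}}$ for some $n<3^D$. This relation is a bisimulation for both $R$ and $R^{-1}$. So the quotient map is a t-morphism, respecting $\bar p$, onto a finite model in which every point has at most two neighbours. By Lemma~\ref{l:rigid}, the frame of this model is $\Ch_1$ or $\Ch_2$.

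If $L_0\in\{\TL K,\TL{K4}\}$, this is impossible, since the image of $e$ has no predecessor. Otherwise both frames validate $\alpha$ by Lemma~\ref{l:nonexc}, so $V(\alpha)=W$.
\end{proof}

For $1\le j\le s$, define
\[
\phi_{t_j}=\bigvee_{n=m_j}^{m_j+\delta}\big((\phi^*)^{[n]}\wedge\neg\Delta(\phi^*)^{[n+1]}\big),
\qquad
\phi_{S_j}=(\phi_{t_j})^{[m_j+1]}.
\]

\begin{lemma}\label{l:sorts}
If $V$ is good, then $V(\phi_S)=S$ for every sort $S$.
\end{lemma}
\begin{proof}
A point satisfying $\phi^*$ has at least three neighbours. So $V(\phi^*)$ is a non-empty subset of the body. The distance from $V(\phi^*)$ is at most $\delta$ on the body, and it grows by one at each step along a tail. Consequently $t_1,\dots,t_s$ are the only points at distance greater than $\delta$ that have no neighbour at a larger distance.

The distance of $t_j$ lies in $[m_j,m_j+\delta]$. These intervals are pairwise disjoint and lie above $\delta$. Hence $V(\phi_{t_j})=\{t_j\}$. Finally, the points at distance $m_j+1$ from $t_j$ are the neighbours of $o_j$ outside its tail, and these form $S_j$.
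\end{proof}

\subsection{Simulation of the group}\label{s:sim}

For $0\le i\le k$, put
\[
\op i\psi=\phi_X\wedge\Delta\big(\phi_{Y_*}\wedge\Delta(\phi_{X'}\wedge\Delta(\phi_{Y_i}\wedge\Delta(\phi_X\wedge\psi)))\big).
\]
For words, put $\op\varepsilon\psi=\phi_X\wedge\psi$ and $\op{iu}\psi=\op i\op u\psi$. Then $\op{uv}\psi$ and $\op u\op v\psi$ are equivalent in $\TL K$. Let
\[
\iota=\phi_X\wedge\neg\op0\top,\qquad \omega_w=\op w\iota\wedge\neg\iota .
\]

Identify $X$ with $\Gamma$. By Lemma~\ref{l:sorts}, every good valuation $V$ on $\gf$ satisfies
\begin{equation}\label{eq}
V(\op i\psi)=f_i[V(\psi)\cap X],\qquad V(\iota)=\{1\},\qquad V(\omega_w)=\{\bar w\}\setminus\{1\}.
\end{equation}

\begin{definition}
Let $r$ be a variable not in $\bar p$. For a word $w$ over $\{1,\dots,k\}$, let $\Phi_w$ be the conjunction of the following formulas:
\begin{enumerate}[label=(\Roman*),leftmargin=3em]
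\item $\Delta^{D+1}r\to\Delta^Dr$;
\item $\A(\op ur\leftrightarrow\op vr)$, for $(u,v)\in\mathcal R$;
\item $\E\omega_w$;
\item $\A\neg(\op0r\wedge\op0\neg r)$;
\item $\A(\iota\vee\op0\op0r\to r)\to\E(r\wedge\op0r)$;
\item $\A(\phi_X\wedge r\to\B r)$.
\end{enumerate}
\end{definition}

Here (I) makes $\A$ and $\E$ global, while (II) and (III) encode the statement $\bar w\neq1$. Formulas (IV) and (V) exclude Kripke frames. Formula (VI) is needed only for $\Ext\ML{biIPC}$.

\begin{lemma}\label{l:sound}
If $\bar w\neq1$, then $\gf\vDash\alpha\vee\Phi_w$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:good}, it suffices to show that $\Phi_w$ is true everywhere under every good valuation $V$. Formula (I) holds because $D$ bounds the diameter. Formulas (II) and (III) follow from \eqref{eq}, and (IV) from \eqref{eq} and the injectivity of $f_0$. Formula (VI) holds because the points of $X$ are upper.

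For (V), suppose that the antecedent holds. Then $U=V(r)\cap X$ contains every $f_0^{2n}(1)$. So $U$ is infinite, and therefore cofinite in $X$. Hence it meets the infinite set $f_0[U]$.
\end{proof}

We now turn to arbitrary frames.

\begin{lemma}\label{l:any}
Let $\mathbb H$ be a connected general frame validating $\alpha\vee\Phi_w$, and let $V$ be a valuation that refutes $\alpha$ at some point. Then:
\begin{enumerate}
\item $V(\omega_v)=\ve$ for every word $v$ with $\bar v=1$;
\item $\bar w\neq1$;
\item $\mathbb H$ is not a Kripke frame, and it is not of the form $\sigma\mathfrak P$ for a poset $\mathfrak P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ fail at $x$. The variable $r$ occurs neither in $\alpha$ nor in the formulas $\phi_S$. So $\Phi_w$ holds at $x$ for every admissible value of $r$. We regard $\Delta$ and $\op u$ as operators on sets, with the values of the $\phi_S$ fixed.

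Applying (I) to the sets $\Delta^nU$ shows that $x\in\Delta^{D+n}U$ implies $x\in\Delta^DU$, for all $n$ and all admissible $U$. Since $\mathbb H$ is connected, $x\in\E U$ iff $U\neq\ve$. Thus, at $x$, the operators $\E$ and $\A$ act globally on admissible sets.

By (II), $\op uU=\op vU$ for all $(u,v)\in\mathcal R$ and all admissible $U$. Hence $\op{u'uu''}U=\op{u'vu''}U$ for all words $u',u''$. If $\bar v=1$, then finitely many such replacements turn $v$ into the empty word. So $V(\op v\iota)=V(\iota)$, which proves (1). Now (2) follows from (III).

For (3), let $C_n=V(\op0^n\iota)$. By the definition of $\iota$, the set $C_0$ is disjoint from $C_n$ for all $n>0$. By (IV) and monotonicity, $C_m\cap C_n=\ve$ implies $C_{m+1}\cap C_{n+1}=\ve$. So the sets $C_n$ are pairwise disjoint. Put $U=\bigcup_nC_{2n}$, a subset of $V(\phi_X)$. The operator $\op0$ commutes with unions, so
\[
C_0\cup\op0\op0U\subseteq U\quad\text{and}\quad U\cap\op0U=\ve .
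\]
By (V), $U$ is not admissible. In particular, $\mathbb H$ is not a Kripke frame.

Suppose that $\mathbb H=\sigma\mathfrak P$. For $y\in V(\phi_X)$, the downset of $y$ is admissible. Taking it as the value of $r$ in (VI) shows that $y$ is maximal. So $U$ consists of maximal points and is an upset. Then $U$ is admissible, a contradiction.
\end{proof}

\subsection{Reduction}\label{s:red}

\begin{proof}[Proof of Theorem~\ref{t:red}]
First let $L=L_0\oplus\alpha$ be a tense logic. Put
\[
L(w)=L_0\oplus(\alpha\vee\Phi_w).
\]
Only (III) depends on $w$, so the axiom is computable from $w$. Clearly $L(w)\subseteq L$. By Lemma~\ref{l:any}(3), applied to each component, every Kripke frame for $L(w)$ validates $\alpha$. This proves (1).

If $\bar w=1$, then by Lemma~\ref{l:any}(2) every connected general frame for $L(w)$ validates $\alpha$. So $L(w)=L$.

Let $\bar w\neq1$. By Lemmas~\ref{l:F} and~\ref{l:sound}, $\gf$ validates $L(w)$ and refutes $\alpha$. So $L(w)\neq L$, and by (1) the logic $L(w)$ is Kripke incomplete. Moreover, for every word $v$,
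\[
\alpha\vee\A\neg\omega_v\in L(w)\quad\text{iff}\quad\bar v=1 .
\]
Indeed, if $\bar v=1$, the formula is valid in all connected general frames for $L(w)$ by Lemma~\ref{l:any}(1). If $\bar v\neq1$, any valuation refuting $\alpha$ in $\gf$ refutes it, by Lemma~\ref{l:good} and \eqref{eq}. Hence $L(w)$ is undecidable.

Now let $L\in\Ext\ML{biIPC}$. Then $M=\sigma L$ is finitely axiomatizable and non-exceptional. Put $L(w)=\rho(M(w))$. By Fact~\ref{f:BE}, an axiom for $L(w)$ is computable, $L(w)\subseteq L$, and $L(w)=L$ iff $\bar w=1$.

If a connected poset $\mathfrak P$ validates $L(w)$, then $\sigma\mathfrak P\vDash M(w)$. By Lemma~\ref{l:any}(3) we get $\sigma\mathfrak P\vDash M$, and so $\mathfrak P\vDash L$. This proves (1), and hence incompleteness for $\bar w\neq1$. Finally, $\phi\in M(w)$ iff $\phi^\circ\in L(w)$. So $L(w)$ is undecidable whenever $M(w)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
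For (1), apply Theorem~\ref{t:red} to a finitely axiomatizable non-exceptional logic $L$ that has $P$. Then $L(w)$ has $P$ iff $\bar w=1$, so $P$ is undecidable.

For (2), use Proposition~\ref{p:exc}(1). Each lattice other than $\NExt\TL{S4}$ has finitely many exceptional logics. In $\NExt\TL{S4}$ all but three of them have the form $\Log(\Cl_n)$, and an axiom for $\Log(\Cl_n)$ is computable from $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{p:exc}, (3) implies (1) and (2). Suppose $L$ is non-exceptional. Then $w\mapsto L(w)$ reduces the word problem to coincidence with $L$, so (1) fails. For $\bar w\neq1$, the logic $L(w)$ witnesses that (2) fails.
\end{proof}

Varying $f_0$ gives a Blok dichotomy. For $\TL K$, $\TL{K4}$ and $\TL{S4}$ it is due to Chen \cite{Chen}.

\begin{corollary}
In each of the five lattices, the exceptional logics have degree of incompleteness $1$. Every other logic, finitely axiomatizable or not, has degree $2^{\aleph_0}$.
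\end{corollary}
\begin{proof}
The first claim is Proposition~\ref{p:exc}(2). Let $L$ be a non-exceptional tense logic, and fix $w$ with $\bar w\neq1$. For each choice $f$ of $f_0$, let $\gf_f$ be the resulting frame and put $L_f=L\cap\Log(\gf_f)$.

Lemmas~\ref{l:good} and~\ref{l:sorts}--\ref{l:any} use nothing about $\alpha$ except that it belongs to $L$. So for every $\alpha'\in L$ we have $\alpha'\vee\Phi'_w\in L_f$, where $\Phi'_w$ is built from the variables of $\alpha'$. By Lemma~\ref{l:any}(3), $L_f$ and $L$ have the same Kripke frames, and the same frames of the form $\sigma\mathfrak P$. By Lemma~\ref{l:F} and \eqref{eq},
\[
\alpha\vee\E(\op0^n\iota\wedge\op v\iota)\in L_f\quad\text{iff}\quad f^n(1)=\bar v .
\]
These formulas do not depend on $f$. So the $2^{\aleph_0}$ logics $L_f$ are pairwise distinct. For $\Ext\ML{biIPC}$, apply $\rho$.
\end{proof}

\begin{remark}
Undecidability already occurs at depth two. Take $L_0=\TL{Grz}$ and $L=\Log(\Ch_2)$, and let $\alpha$ have $\ML{alt}_2$ as a conjunct. We may then replace the core and $h$ by a long fence ending in $h$, since such a fence refutes $\alpha$ far from $h$. The resulting frame $\gf$ validates $\ML{bd}_2$, so the proof also works for $L(w)\oplus\ML{bd}_2$. Thus tabularity, the FMP, Kripke completeness and decidability are undecidable in $\NExt(\TL{Grz}\oplus\ML{bd}_2)$.
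\end{remark}

\section{Undecidable Properties of Unimodal and Superintuitionistic Logics}\label{s5}

\subsection{Kripke completeness in \texorpdfstring{$\Ext\ML{IPC}$}{Ext IPC}}

\begin{theorem}\label{t:ipc}
Kripke completeness is undecidable in $\Ext\ML{IPC}$, $\NExt\ML{Grz}$ and $\NExt\ML{S4}$.
\end{theorem}

We use three known results.
\begin{itemize}
\item There are formulas $\lambda_1,\phi_1$ such that $\phi_1\notin\ML{IPC}+\lambda_1$, although every Kripke frame for $\lambda_1$ validates $\phi_1$ (Shehtman \cite{Sh77}).
\item There is a formula $\lambda_2$ such that $\ML{IPC}+\lambda_2$ is undecidable (Shehtman \cite{Sh78}).
\item If every occurrence of a variable in $\mu$ is in the scope of a negation, then $\ML{IPC}+\mu$ has the FMP (McKay \cite{McK}; see also \cite[Chapter 11]{CZ}).
\end{itemize}

The idea is to put countermodels for two logics side by side under a common root. Finitely many maximal points will mark both the countermodels and their valuations.

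For formulas $\theta$ and $Z$, let $\theta^Z$ be the result of replacing $\bot$ by $Z$ and each variable $q$ by $q\vee Z$ in $\theta$. Consider a general intuitionistic frame with a valuation $V$. By induction on $\theta$, the formula $\theta^Z$ is true throughout $V(Z)$, and at any other point it has the value that $\theta$ has in the submodel outside $V(Z)$. Hence, for any formula $U$:
\begin{quote}
$(\dagger)$\quad $U\to\theta^Z$ holds at $x$ iff $\theta$ is true throughout the submodel on $({\uparrow}x\cap V(U))\setminus V(Z)$.
\end{quote}
When this set is non-empty, the traces of the admissible upsets make it a general frame.

Let $\phi_2$ be an arbitrary formula, and let $q_1,\dots,q_m$ include the variables of $\phi_1$ and $\phi_2$. Put $I=\{a_0,a_1,a_2,b_1,\dots,b_m\}$ and take a variable $p_u$ for each $u\in I$. Write $\lambda_1,\lambda_2$ in variables $\bar r$ distinct from these. For $u\in I$ and $i\in\{1,2\}$, define
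\begin{gather*}
N_u=\neg\Big(p_u\wedge\bigwedge_{v\neq u}\neg p_v\Big),\qquad \mu=\bigvee_{u\in I}N_u,\qquad U_i=N_{a_{3-i}},\qquad Z_i=N_{a_0}\vee N_{a_i},\\
\Psi=\bigwedge_{i=1,2}\Big[\big(U_i\to\lambda_i^{Z_i}\big)\wedge\Big(\big(U_i\to\phi_i^{Z_i}[N_{b_1}/q_1,\dots,N_{b_m}/q_m]\big)\to\mu\Big)\Big].
\end{gather*}
For a permutation $\pi$ of $I$, obtain $\Psi_\pi$ from $\Psi$ by permuting the variables $p_u$ according to $\pi$ and replacing $\bar r$ with a fresh tuple $\bar r_\pi$. These permutations leave $\mu$ unchanged up to equivalence. Let
\[
\xi=\mu\vee\bigvee_\pi\Psi_\pi .
\]

\begin{lemma}\label{l:ipc1}
If $\phi_2\in\ML{IPC}+\lambda_2$, then $\ML{IPC}+\xi=\ML{IPC}+\mu$. For every $\phi_2$, each Kripke frame for $\xi$ validates $\mu$.
\end{lemma}
\begin{proof}
Suppose that a general frame validates $\xi$ and that $V$ refutes $\mu$ at $x$. The tuples $\bar r_\pi$ are disjoint. So for some $\pi$, the formula $\Psi_\pi$ holds at $x$ for all values of $\bar r_\pi$; otherwise we could refute all the disjuncts at once. After renaming variables, we may assume that $\pi$ is the identity.

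Since $\mu$ fails at $x$, so does the antecedent of each implication to $\mu$ in $\Psi$. By $(\dagger)$, the general frame on $({\uparrow}x\cap V(U_i))\setminus V(Z_i)$ refutes $\phi_i$ and validates $\lambda_i$. For $i=2$, this is impossible if $\phi_2\in\ML{IPC}+\lambda_2$. So in that case $\mu\in\ML{IPC}+\xi$, and clearly $\xi\in\ML{IPC}+\mu$. For $i=1$, it is impossible if we started from a Kripke frame, since the subframe is then a Kripke frame too.
\end{proof}

\begin{lemma}\label{l:ipc2}
If $\phi_2\notin\ML{IPC}+\lambda_2$, then $\mu\notin\ML{IPC}+\xi$.
\end{lemma}
\begin{proof}
For $i=1,2$, take a general frame $F_i$ for $\lambda_i$ and a valuation $V_i$ on it that refutes $\phi_i$. To the disjoint union of $F_1$ and $F_2$, add the elements of $I$ as maximal points, and add a root. Put $y\in F_i$ below $a_0$, below $a_i$, and below those $b_j$ for which $y\notin V_i(q_j)$. This is a partial order, because each $V_i(q_j)$ is an upset.

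Call an upset admissible if its trace on each $F_i$ is admissible. For $u\in I$, the set $\{y\in F_i:y\not\le u\}$ is $\ve$, $F_i$ or some $V_i(q_j)$. The trace of $O\to O'$ on $F_i$ is the implication of the traces, intersected with these sets for $u\in I\cap(O\setminus O')$. So we have defined a general frame. The valuation $p_u\mapsto\{u\}$ refutes $\mu$ at its root.

To see that the frame validates $\xi$, let $V$ refute $\mu$ at $x$. For each $u$, the point $x$ lies below some point of $I$ satisfying $p_u\wedge\bigwedge_{v\neq u}\neg p_v$. These formulas are pairwise incompatible, so $x$ lies below all of $I$. Hence $x$ is the root, and $\mu$ holds at every other point.

After permuting the variables, we may assume that $u$ satisfies the formula indexed by $u$. Then $V(N_u)=\{y:y\not\le u\}$. It follows that
\[
V(U_i)\setminus V(Z_i)=F_i\qquad\text{and}\qquad V(N_{b_j})\cap F_i=V_i(q_j).
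\]
By $(\dagger)$, the formula $U_i\to\lambda_i^{Z_i}$ holds at the root, and the antecedent of the $i$-th implication to $\mu$ fails there. That implication holds at all other points, because $\mu$ does. So the corresponding $\Psi_\pi$ is true at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ipc}]
The formula $\xi$ is computable from $\phi_2$. If $\phi_2\in\ML{IPC}+\lambda_2$, then $\ML{IPC}+\xi=\ML{IPC}+\mu$ has the FMP. Otherwise it is Kripke incomplete, by Lemmas~\ref{l:ipc1} and~\ref{l:ipc2}. This proves the claim for $\Ext\ML{IPC}$.

Now consider $\ML{Grz}\oplus t(\xi)$. It is a modal companion of $\ML{IPC}+\xi$, and it has the FMP whenever that logic does \cite[Section 9.6]{CZ}. So in the first case it is Kripke complete. In the second case it does not contain $t(\mu)$. Its Kripke frames, however, are posets validating $\xi$, and so they validate $t(\mu)$. This proves the claim for $\NExt\ML{Grz}$, and hence for $\NExt\ML{S4}$.
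\end{proof}

\subsection{Tabularity in \texorpdfstring{$\NExt\ML{K4}$}{NExt K4}}

\begin{theorem}\label{t:k4}
Tabularity and local tabularity are undecidable in $\NExt\ML{K4}$.
\end{theorem}

Our frames are irreflexive chains with side points, in the spirit of Blok's pretabular logics \cite{Bl80}. Points of the chain are named by formulas $p\wedge\neg\D p$, as in Chagrov's method. The new feature is that a number is stored as the delay before a side point becomes visible from the chain. Consequently, no frame can be deep without containing a long computation.

Let $\mathcal M$ be a deterministic Minsky machine with two counters and states $0,\dots,Q-1$. It is undecidable whether $\mathcal M$ halts when started in state $0$ with empty counters \cite{Mi}. We write its instructions as
\[
(q,i,j)\mapsto(q',\epsilon_1,\epsilon_2).
\]
Here $q$ is a non-halting state, and $i,j\in\{0,1\}$ record whether the two counters are positive. The numbers $\epsilon_1,\epsilon_2\in\{-1,0,1\}$ are added to the counters, and an empty counter is never decremented. Let $(q_\tau,m_\tau,n_\tau)$ be the configuration at time $\tau$. Define
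\begin{gather*}
\nu(\phi)=\phi\wedge\neg\D\phi,\qquad \phi^{+0}=\phi,\qquad \phi^{+(l+1)}=\nu(\D\phi^{+l}),\qquad C_l=\nu(\top)^{+l},\\
\varsigma(\phi)=\D\D\phi\wedge\neg\D\phi^{+1},\qquad \gamma(\phi)=\nu\big(\D\varsigma(\phi)\wedge\neg\varsigma(\phi)\big),\\
T_0(\phi,\psi)=\D(\phi\wedge\psi),\qquad T_1(\phi,\psi)=\D(\phi\wedge\D\psi),\\
\Conf_q(\chi,\eta,\zeta)=T_0(\gamma(\chi),\chi^{+(q+2)})\wedge T_0(\gamma(\chi^{+1}),\eta)\wedge T_0(\gamma(\chi^{+2}),\zeta).
\end{gather*}

\begin{definition}
Put $\chi=\nu(p_1)$, $\eta=\nu(p_2)$ and $\zeta=\nu(p_3)$. The logic $L(\mathcal M)$ extends $\ML{K4}$ by the following axioms.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item $C_0\vee\D C_0$.
\item $\D(\theta\wedge r)\to\B(\theta\to r)$, for $\theta\in\{\chi,\varsigma(\chi)\}$.
\item $\D C_{Q+4}\to\Conf_0(C_0,C_{Q+3},C_{Q+4})$.
\item For each instruction $(q,i,j)\mapsto(q',\epsilon_1,\epsilon_2)$,
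\begin{multline*}
\Conf_q(\chi,\eta,\zeta)\wedge T_i(\eta,\chi^{+(Q+3)})\wedge T_j(\zeta,\chi^{+(Q+4)})\wedge\D\eta^{+4}\wedge\D\zeta^{+4}\\
\to\Conf_{q'}(\chi^{+3},\eta^{+(3+\epsilon_1)},\zeta^{+(3+\epsilon_2)}).
\end{multline*}
\item $\neg\Conf_q(\chi,\eta,\zeta)$, for each halting state $q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:halt}
If $\mathcal M$ halts, then $L(\mathcal M)$ is tabular.
\end{lemma}
\begin{proof}
In $\ML{K4}$ we have $\nu(C_l)\leftrightarrow C_l$, and $C_l\to\D C_{l'}$ for $l'<l$. Also, $C_l^{+l'}$ is the formula $C_{l+l'}$. Suppose that $\mathcal M$ halts at time $\tau_0$, and put $K=4\tau_0+Q+8$. We claim that for all $\tau\le\tau_0$,
\[
\D C_K\to\Conf_{q_\tau}(C_{3\tau},\,C_{3\tau+Q+3+m_\tau},\,C_{3\tau+Q+4+n_\tau})\in L(\mathcal M).
\]
For $\tau=0$, this follows from (A3). For the induction step, substitute the three displayed formulas for $p_1,p_2,p_3$ in the instance of (A4) for the instruction applied at time $\tau$. Since $m_\tau,n_\tau\le\tau_0$, the last four conjuncts of the antecedent follow from $\D C_K$ in $\ML{K4}$. The consequent is the formula required for $\tau+1$. This proves the claim, and (A5) now gives $\neg\D C_K\in L(\mathcal M)$.

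Consider the canonical frame of $L(\mathcal M)$. By (A1), each point satisfies $C_0$, or satisfies $\D C_l\wedge\neg\D C_{l+1}$ for some $l<K$. In the latter case it satisfies $\varsigma(C_l)$ or $C_{l+1}$, according as $\D\D C_l$ holds or not. So the $2K+1$ formulas
\[
C_0,\dots,C_K,\ \varsigma(C_0),\dots,\varsigma(C_{K-1})
\]
cover the frame. By (A2), each point has at most one successor satisfying any given one of them. By transitivity, every point-generated subframe has at most $2K+2$ points. Hence $L(\mathcal M)$ is tabular.
\end{proof}

\begin{lemma}\label{l:run}
If $\mathcal M$ does not halt, then $L(\mathcal M)$ is not locally tabular.
\end{lemma}
\begin{proof}
Define $g:\omega\to\omega$ by
\[
g(3\tau)=3\tau+2+q_\tau,\quad g(3\tau+1)=3\tau+Q+3+m_\tau,\quad g(3\tau+2)=3\tau+Q+4+n_\tau .
\]
Then $g(l)\ge l+2$ for all $l$, and $g(l)<l+2+Q$ iff $3$ divides $l$. Take points $x_l$ and $y_l$ for $l\in\omega$, and put
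\[
R[x_n]=\{x_l:l<n\}\cup\{y_l:g(l)\le n\},\qquad R[y_n]=R[x_n]\cup\{x_n,y_n\}.
\]
This relation is transitive. The points $x_l$ are irreflexive and form a chain, while the points $y_l$ are reflexive. Hence, under any valuation, $\nu(\phi)$ defines $\ve$ or some $\{x_l\}$.

If $\phi$ defines $\ve$, then so do $\phi^{+1}$, $\varsigma(\phi)$ and $\gamma(\phi)$. Suppose that $\phi$ defines $\{x_l\}$. Then $\D\phi$ defines $\{x_n:n>l\}\cup\{y_n:n\ge l\}$, and $\D\D\phi$ defines the same set without $x_{l+1}$. So $\phi^{+1}$ defines $\{x_{l+1}\}$ and $\varsigma(\phi)$ defines $\{y_l\}$. Next, $\D\varsigma(\phi)\wedge\neg\varsigma(\phi)$ defines $\{x_n,y_n:n\ge g(l)\}$, so $\gamma(\phi)$ defines $\{x_{g(l)}\}$. In particular, $C_l$ defines $\{x_l\}$, and (A1)--(A3) are valid.

Suppose that $\Conf_q(\chi,\eta,\zeta)$ holds at a point $z$. Then $\chi$ defines some $\{x_l\}$ with $g(l)=l+2+q$. So $l=3\tau$ and $q=q_\tau$ for some $\tau$. In particular $q$ is not halting, which shows that (A5) is valid. Moreover, $\eta$ and $\zeta$ define $\{x_{g(3\tau+1)}\}$ and $\{x_{g(3\tau+2)}\}$.

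Suppose that the whole antecedent of an instance of (A4) holds at $z$. The conjuncts $T_i$ and $T_j$ force $i=\min(m_\tau,1)$ and $j=\min(n_\tau,1)$. So the instruction is the one applied at time $\tau$, and
\begin{gather*}
g(3\tau+3)=(3\tau+3)+2+q',\\
g(3\tau+4)=g(3\tau+1)+3+\epsilon_1,\qquad g(3\tau+5)=g(3\tau+2)+3+\epsilon_2 .
\end{gather*}
The first two numbers are at most $g(3\tau+1)+4$, and the third is at most $g(3\tau+2)+4$. As $z$ satisfies $\D\eta^{+4}\wedge\D\zeta^{+4}$, it sees the points of the chain with these three indices. So the consequent holds at $z$, and (A4) is valid.

Thus the frame validates $L(\mathcal M)$. It follows that the variable-free formulas $C_l$ are pairwise non-equivalent in $L(\mathcal M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:k4}]
The axioms of $L(\mathcal M)$ are computable from $\mathcal M$, and tabular logics are locally tabular. By Lemmas~\ref{l:halt} and~\ref{l:run}, $L(\mathcal M)$ has either property iff $\mathcal M$ halts.
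\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bl78} W.~J. Blok. On the degree of incompleteness in modal logics and the covering relation in the lattice of modal logics. Report 78-07, University of Amsterdam, 1978.
\bibitem{Bl80} W.~J. Blok. Pretabular varieties of modal algebras. \emph{Studia Logica} 39, 1980.
\bibitem{Ch02} A.~V. Chagrov. The algorithmic problem of axiomatizing a tabular normal modal logic (in Russian). \emph{Logical Investigations} 9, 2002.
\bibitem{CS} A.~V. Chagrov and V.~B. Shehtman. Algorithmic aspects of propositional tense and modal logics. In \emph{Computer Science Logic}, LNCS 933, 1995.
\bibitem{CZ93} A.~Chagrov and M.~Zakharyaschev. The undecidability of the disjunction property of propositional logics and other related problems. \emph{J. Symbolic Logic} 58, 1993.
\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.
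\bibitem{Chen} Q.~Chen. Degree of Kripke-incompleteness of tense logics. arXiv:2507.04533, 2025.
\bibitem{CT1} Q.~Chen and T.~Takahashi. Most properties are undecidable for transitive tense logics. arXiv:2606.31863, 2026.
\bibitem{CT} Q.~Chen and T.~Takahashi. Most properties are undecidable even in $\NExt\TL{Grz}$. arXiv preprint, August 2026.
\bibitem{KKMS} J.~Koussas, T.~Kowalski, Y.~Miyazaki and M.~Stevens. Normal extensions of KTB of codimension 3. arXiv:2110.09014.
\bibitem{Kr} M.~Kracht. Even more about the lattice of tense logics. \emph{Arch. Math. Logic} 31, 1992.
\bibitem{KW} M.~Kracht and F.~Wolter. Normal monomodal logics can simulate all others. \emph{J. Symbolic Logic} 64, 1999.
\bibitem{McK} C.~G. McKay. A class of decidable intermediate propositional logics. \emph{J. Symbolic Logic} 36, 1971.
\bibitem{Mi} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
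\bibitem{RWZ} W.~Rautenberg, M.~Zakharyaschev and F.~Wolter. Willem Blok and modal logic. \emph{Studia Logica} 83, 2006.
\bibitem{Ro} J.~J. Rotman. \emph{An Introduction to the Theory of Groups}, 4th edition. Springer, 1995.
\bibitem{Sh77} V.~B. Shehtman. On incomplete propositional logics. \emph{Soviet Math. Doklady} 18, 1977.
\bibitem{Sh78} V.~B. Shehtman. An undecidable superintuitionistic propositional calculus. \emph{Soviet Math. Doklady} 19, 1978.
\bibitem{Ta} T.~Takahashi. Decidability of being a union-splitting. arXiv:2510.14520, 2025.
\bibitem{Th72} S.~K. Thomason. Semantic analysis of tense logics. \emph{J. Symbolic Logic} 37, 1972.
\bibitem{Th82} S.~K. Thomason. Undecidability of the completeness problem of modal logic. In \emph{Universal Algebra and Applications}, Banach Center Publications 9, 1982.
\bibitem{Wo} F.~Wolter. On logics with coimplication. \emph{J. Philos. Logic} 27, 1998.
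\bibitem{WZ} F.~Wolter and M.~Zakharyaschev. Modal decision problems. In \emph{Handbook of Modal Logic}. Elsevier, 2007.
\end{thebibliography}

\end{document}
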